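\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[onehalfspacing]{setspace}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1: }\textit{#2}\par\nopagebreak\noindent\ignorespaces}
\newcommand{\heading}[1]{\bigskip\noindent\textbf{#1}\par\nopagebreak}

\begin{document}

\title{Training a Sluggish Agent at Every Discount Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eliaz and Spiegler (2021) study a trainer who uses random challenges of
average intensity $\mu$ to maximize the lowest long-run capacity of an agent
who adjusts by at most one unit per period. They solve the problem for a
myopic agent and for an arbitrarily patient one, and leave intermediate
discount factors open. We treat every discount factor $\delta$ and every
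maintenance cost $c$. For $\delta\le c$, we find the exact value for all large
budgets. For $\delta>c$, we give an explicit formula that is exact outside a
set of budgets of density zero, and within one unit for all large budgets. In
this case optimal training requires cycles of length proportional to
$\sqrt{\mu}$. The value can exceed both polar values: its growth rate in $\mu$
tends to $2/c$ as $\delta\to1$, twice the rate for an arbitrarily patient
agent.
\end{abstract}

\section{Introduction}

Athletes and emergency services are trained on two time scales. Demanding days
alternate with easy ones, and whole seasons of preparation alternate with long
breaks. This paper shows that both time scales arise from a single incentive
problem, once the trainee adjusts slowly and discounts the future.

The model is due to Eliaz and Spiegler (2021), henceforth ES. A trainer
commits to a Markov process of challenges, with average intensity at most
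$\mu$. An agent chooses his capacity, or ``mass'', which he can change by at
most one unit per period. He pays $c\in(0,1)$ for each unit he maintains and
$1$ for each unit by which he falls short of the challenge. The trainer cares
about the lowest mass that recurs in the long run. ES show that her value is
$2\mu-1$ when the agent's discount factor $\delta$ is zero, and $\mu/c-1$ when
$\delta\to1$ and $\mu/c$ is an integer. Two Markov states suffice in both
cases. They pose the case $\delta\in(0,1)$ as an open problem. The published
version (Eliaz and Spiegler (2023)) recasts the agent as an organization, and
its characterization concerns the same two cases. We know of no earlier
solution between them.

We find that the answer changes character at $\delta=c$. Write $M(\mu)$ for
the trainer's value. When $\delta\le c$, only a current challenge can stop the
agent from shedding mass. We show that $M(\mu)=2\mu-\lceil J\rceil$ for all
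large $\mu$, where $J\ge1$ is an explicit function of $c$ and $\delta$. The
myopic value $2\mu-1$ holds at every budget if and only if
$\delta\le\min\{c,(1-c)/c\}$.

Our main result concerns $\delta>c$, where the prospect of a challenge can
induce the agent to build mass. We show that
\[
M(\mu)=\left\lfloor \frac{2}{\rho}\Bigl(\mu-\sqrt{\Gamma\mu}\Bigr)-K
+O(\mu^{-1/2})\right\rfloor ,
\]
with explicit constants $\rho$, $\Gamma$ and $K$. The error term is inside the
floor, so the formula gives the exact integer for almost all budgets. For
example, at $c=\frac14$ and $\delta=\frac23$,
\[
M(\mu)=\left\lfloor 6\mu-4\sqrt{\mu}-\tfrac76+O(\mu^{-1/2})\right\rfloor ,
\]
whereas the two polar values are $2\mu-1$ and $4\mu-1$.

The program behind this formula alternates between a climb and a break. During
the climb, short random bursts of challenges take up a fraction $\rho$ of the
time, which is just enough to make the agent grow in every period. During the
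break there are no challenges, but the agent needs as long to lose his gains
as he took to acquire them. This halves the frequency of challenges. The
approach of a break weakens incentives, and offsetting this takes about
$\Gamma$ extra challenges per cycle. Longer cycles spread this cost, but they
also raise the agent's mass, and hence the intensity needed to challenge him.
The balance produces a square-root rule, as in the lot-size problem of Harris
(1913).

Our proofs build on three ideas in ES: upward and downward moves must balance,
the agent can deviate by shifting his mass downward, and rare perturbations
can remove the effect of initial conditions. We combine them with the use of a
promised marginal value as a state variable, which goes back to Kydland and
Prescott (1980). Our bounds take the form of verification inequalities for
average-cost control (Puterman (1994)), and the main task is to find the
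functions that make them tight. The timing of costly incentives is also the
subject of work on crackdowns and inspections (Eeckhout et al.\ (2010), Varas
et al.\ (2020), Ball and Knoepfle (2023)). The principal in those papers seeks
to detect hidden behavior, while our trainer never reacts to what the agent
does.

\section{The Model}

The trainer commits to a pair $(P,f)$. Here $P$ is a Markov chain on a finite
set $S$ with a unique invariant distribution, and $f$ assigns a non-negative
integer intensity to each state. In period $t$, the agent observes $s_t$ and
chooses a non-negative integer $m_t$ with $|m_t-m_{t-1}|\le1$. He minimizes
\[
\E\sum_{t}\delta^{t}\bigl[cm_t+(d_t-m_t)^+\bigr],\qquad d_t=f(s_t),
\]
where $c,\delta\in(0,1)$.

We say that $(P,f)$ \textit{sustains} an integer $k\ge1$ if, under some Markov
best-reply, the chain $(s_t,m_{t-1})$ has a unique invariant distribution and
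mass is at least $k$ on its support. Let $B(k)$ be the infimum of average
intensity over the strategies that sustain $k$. As in ES, the budget $\mu$ is
a positive integer, and it may be exceeded by an arbitrarily small
$\varepsilon>0$. The trainer's value is therefore
\[
M(\mu)=\max\{k: B(k)\le\mu\}.
\]
We use the notation
\[
a=1-c,\qquad \theta=\frac{c}{1-\delta},\qquad
a_n=a\,\frac{1-\delta^n}{1-\delta},\qquad b_n=\theta(1-\delta^n).
\]
Thus $a_n$ is the net benefit of a unit of mass that is needed for $n$
consecutive periods, and $b_n$ is the cost of a unit that is idle for $n$
periods. Unless we say otherwise, constants and the meaning of ``large'' depend
only on $c$ and $\delta$.

\medskip\noindent\textit{Plans}

\noindent A \textit{plan with floor $k$} is a stationary, irreducible, finite
Markov chain whose state specifies an integer mass $m_t\ge k$, a challenge
indicator $x_t\in\{0,1\}$ and a real number $g_t$. The last of these will
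represent the marginal value of inherited mass. We require
$|m_t-m_{t-1}|\le1$, and call period $t$ \textit{up}, \textit{flat} or
\textit{down} according to the sign of $m_t-m_{t-1}$. These events are denoted
$U$, $F$ and $D$. With $\E_t$ denoting expectation given the history through
$t$, we also require
\begin{gather}
g_t\le x_t-c+\delta\,\E_t g_{t+1}, \label{ic}\\
g_t\ge0\text{ on }U,\qquad g_t=0\text{ on }F,\qquad g_t\le0\text{ on }D.
\label{sign}
\end{gather}
The \textit{cost} of the plan is $\mathcal{C}=\E[m_tx_t]$.

Every plan satisfies
\begin{equation}
g_t<a/(1-\delta). \label{gmax}
\end{equation}
Otherwise, (\ref{ic}) would force all successors of a state that maximizes $g$
to maximize it too, and by (\ref{sign}) mass would rise forever. In addition,
moves from $m-1$ to $m$ are as frequent as moves from $m$ to $m-1$. Writing
$\E[Y;A]$ for $\E[Y\one_A]$, we obtain
\begin{equation}
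2\Pr(U)+\Pr(F)=1,\quad \E[m_t;U]=\E[m_{t-1};D],\quad
\E[m_t;U\cup F]\ge\frac{k+1}{2}. \label{cross}
\end{equation}
For a down period $t$, let $\tau_t$ be the number of consecutive down periods
starting with $t$. Note that $\tau_t\le m_{t-1}-k$.

\begin{lemma}\label{lem}
Let $k\ge1$. Then:

\noindent(i) If $(P,f)$ sustains $k$, the agent's stationary mass process
belongs to a plan with floor $k$ whose cost is at most the average intensity,
and which satisfies
\begin{equation}
g_t\ge-\E_t\, b_{\tau_t}\quad\text{on }D. \label{gmin}
\end{equation}
(ii) For every plan with floor $k$, there are strategies that sustain $k$,
under every Markov best-reply, with average intensity arbitrarily close to the
plan's cost.
\end{lemma}

Hence $B(k)$ is the infimum of the costs of plans with floor $k$, and it does
not depend on how the agent breaks ties. When proving lower bounds on $B(k)$,
we will always assume (\ref{gmin}). In particular,
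$g_t\ge-b_{m_{t-1}-k}>-\theta$ in every period. The constant plan
$(m,x,g)=(k,1,0)$ shows that $M(\mu)\ge\mu$.

\heading{Proof of part (i) of Lemma \ref{lem}}

\noindent Let $\bar d=\max f$. A best-reply never exceeds
$\max\{\bar d,m_0-t\}$, because truncating a path at this level is feasible
and lowers its cost. Thus only finitely many masses are recurrent. The agent's
Bellman equation is
\begin{align*}
V(s,m)&=\min\{W(s,m'): m'\ge0,\ |m'-m|\le1\},\\
W(s,m)&=cm+(f(s)-m)^++\delta\,\E[V(s',m)\mid s].
\end{align*}
Both operations preserve convexity in $m$, so $W(s,\cdot)$ is convex by value
iteration. On the stationary chain $(s_t,m_{t-1},m_t)$, define
\[
x_t=\one\{d_t\ge m_t\},\qquad g_t=V(s_t,m_{t-1}-1)-V(s_t,m_{t-1}).
\]
Then $m_tx_t\le d_t$, and the right-hand side of (\ref{ic}) equals
$\Delta_t=W(s_t,m_t-1)-W(s_t,m_t)$.

An agent who inherits $m_{t-1}-1$ can choose $m_t-1$, which gives (\ref{ic}).
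On $F\cup D$ he can choose $m_t$, so $g_t\le0$. On $U\cup F$, the choices
$m_{t-1}$ and $m_{t-1}-1$ are no better than $m_t$, and by convexity neither
is $m_{t-1}-2$. Hence $g_t\ge0$, which completes (\ref{sign}).

On $D$, his choices are $m_t-1$, $m_t$ and $m_t+1$, and the last is no better
than $m_t$. Therefore
\[
g_t=\min\{0,\Delta_t\}\ge
-c+\delta\,\E_t\bigl[g_{t+1}\one\{t+1\text{ is down}\}\bigr].
\]
Iterating this inequality gives (\ref{gmin}). $\square$

\heading{Proof of part (ii) of Lemma \ref{lem}}

\step{1}{Making (\ref{ic}) strict}
Fix an up or flat transition of the plan, from a state with mass $m^*$ to a
state $z^*$. By (\ref{gmax}), there are $\gamma\in(0,1)$ and an integer
$L_1\ge m^*$ with $\gamma a_{L_1}>\max g$. After each original state, with
probability $\eta>0$, enter a detour in which $x=1$ throughout. It consists of
$L_1$ up periods with $g=\gamma a_{L_1},\dots,\gamma a_1$, then down periods
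with $g=0$ until mass is $m^*$, and then $L_2$ flat periods with $g=0$. The
detour exits to $z^*$.

The result is a plan with floor $k$, in which (\ref{ic}) holds at every state
with slack at least some $\zeta>0$. For fixed $L_2$, its cost tends to the
original cost as $\eta\to0$. Let the trainer run this chain with
$d_t=m_tx_t$. Here $m_t$ is only a label of the trainer's state. Denote the
agent's actual mass under a best-reply by $y_t$.

\step{2}{Once $y_t\ge m_t$, this inequality persists}
Suppose it holds at date $0$, and let $e_t=(m_t-y_t)^+$. Sluggishness implies
$e_t\ge e_{t-1}$ on $U$ and $e_t\le e_{t-1}$ on $D$. Thus
$g_t(e_t-e_{t-1})\ge0$ always. Switching to the feasible path
$\max\{y_t,m_t\}$ saves the agent
\begin{align*}
\E\sum_{t\ge1}\delta^t(x_t-c)e_t
&\ge\E\sum_{t\ge1}\delta^t(g_t-\delta g_{t+1}+\zeta)e_t\\
&=\E\sum_{t\ge1}\delta^t\bigl[g_t(e_t-e_{t-1})+\zeta e_t\bigr].
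\end{align*}
Optimality therefore requires $e_t=0$ almost surely for all $t$.

\step{3}{The initial condition is forgotten}
Eventually $y_t\le\bar d$, and $\bar d$ does not depend on $L_2$. Choose $j$
with $\delta^j\bar d/(1-\delta)<\min\{a,c\}$. Suppose the agent knows that
intensity will be $m^*$ for $j$ periods, including the current one. Moving
straight to $m^*$ and staying there minimizes his cost in each of these
periods, and costs at most $\bar d$ in each later period. Any other first move
loses at least $\min\{a,c\}$ immediately, so it is not optimal.

Take $L_2=\bar d+j$. Then $y_t=m^*=m_t$ in the $\bar d$-th flat period of
every sufficiently late detour. One extended state is therefore reached almost
surely from all others, so the invariant distribution is unique. By Step 2,
mass is at least $k$ on its support. $\blacksquare$

\medskip\noindent\textit{Cycles}

\noindent All our constructions repeat a \textit{cycle} of the following form.
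Starting from mass $k$, there is a \textit{climb} of a random number $H$ of up
periods, the first of which has $g=0$. It is followed by a \textit{break} of
$H$ down periods, with $x=0$ and $g=-b_H,\dots,-b_1$. Since
$b_n=c+\delta b_{n-1}$, conditions (\ref{ic}) and (\ref{sign}) hold during the
break. By the renewal-reward theorem, the cost is
\begin{equation}
\frac{1}{2\,\E H}\;\E\sum_{n=1}^H(k+n)x_n. \label{cycle}
\end{equation}

When our climbs are unbounded, $H$ has a geometrically decaying tail, and
periods with $g=0$ occur at bounded intervals during the climb. To obtain a
finite chain, interrupt the climb when the first such period after period $L$
is due. Hold mass at its current level $k+n$, with $x=1$ and $g=0$, and start
the break after each of these flat periods with probability
$\min\{1,a/(\delta b_n)\}$. This is a plan, and its cost tends to
(\ref{cycle}) as $L\to\infty$. Hence (\ref{cycle}) is an upper bound on $B(k)$.
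When we say that a cycle attains a value, we mean after this truncation and
the perturbation of Lemma \ref{lem}.

\section{An Impatient Agent}

Suppose $\delta\le c$. Define
\[
\beta_n=\frac{\delta b_n}{a},\qquad
\pi_n=\prod_{j=1}^{n-1}\Bigl(1-\frac1{\beta_j}\Bigr)^+,\qquad
J=\frac{\sum_{n\ge1}n\pi_n}{\sum_{n\ge1}\pi_n}.
\]
The sums converge because $\beta_n$ increases to the finite limit
$\beta=\delta\theta/a$. We have $J=1$ if $\delta\le(1-c)/c$, and $J>1$
otherwise.

\begin{proposition}\label{imp}
Let $\delta\le c$. Then:

\noindent(i) $M(\mu)\le2\mu-1$ for every $\mu$, and
$M(\mu)\le2\mu-\lceil J\rceil$ for all large $\mu$.

\noindent(ii) The value $2\mu-\lceil J\rceil$, whenever it is positive, is
attained by the following cycle. Every period of the climb is a challenge, and
after the $n$-th the break starts with probability $\min\{1,1/\beta_n\}$.
\end{proposition}

When $J=1$, this is the alternating program of ES, and it is optimal at every
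budget. When $J>1$, foresight hurts the trainer. An agent who is sure to rest
tomorrow will not build mass for today's challenge, because he would have to
carry it through the rest period. The trainer must therefore keep the end of
the climb uncertain.

\heading{Proof of part (i) of Proposition \ref{imp}}

\step{1}{Every up or flat period is a challenge}
Otherwise, (\ref{ic}) and (\ref{sign}) would give
$\E_tg_{t+1}\ge c/\delta\ge a/(1-\delta)$, contrary to (\ref{gmax}). By
(\ref{cross}), $B(k)\ge(k+1)/2$. This proves the first claim, and also the
second if $J=1$. From now on, assume $\beta_1>1$.

\step{2}{A sequence of shadow prices}
For $n\ge0$, let $T_n=\sum_{i>n}(i-J)\pi_i/\pi_{n+1}$. By the definition of
$J$, $T_0=0$ and $T_n\ge0$. Also, $T_n\to\infty$ and
\[
T_n\le\sum_{l\ge0}(n+1+l)(1-1/\beta)^l=\beta(n+\beta).
\]
Put $\lambda_n=T_n/\beta_n$ for $n\ge1$, and $\lambda_0=\lambda_1$. Then
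$\lambda_n\to\infty$, $0\le\lambda_n\le n+C$ for a constant $C$, and
\begin{equation}
\beta_{n-1}\lambda_{n-1}=n-J+(\beta_n-1)\lambda_n\qquad(n\ge1). \label{rec}
\end{equation}
We claim that
\begin{equation}
\delta\lambda_n\le\lambda_{n-1}\le\lambda_n\qquad(n\ge1). \label{mono}
\end{equation}
Subtracting consecutive instances of (\ref{rec}) gives
\[
(\beta_{n+1}-1)(\lambda_{n+1}-\lambda_n)
=\beta_{n-1}(\lambda_n-\lambda_{n-1})
+\bigl[\beta(1-\delta)^2\delta^{n-1}\lambda_n-1\bigr].
\]
At a first index with $\lambda_{n+1}<\lambda_n$, the bracket would be negative.
By induction, it would stay negative and the sequence would decrease forever,
contradicting $\lambda_n\to\infty$. So the sequence is non-decreasing. It
follows that $(\beta_1-1)\lambda_n\ge(\beta_1-1)\lambda_1=J-1$. Substituting
$\beta_n=\beta_1+\delta\beta_{n-1}$ in (\ref{rec}) now gives
$\beta_{n-1}\lambda_{n-1}\ge\delta\beta_{n-1}\lambda_n$. This proves
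(\ref{mono}) for $n\ge2$, and the case $n=1$ is immediate.

\step{3}{$B(k)\ge(k+J)/2-O(1/k)$}
Let $L=\lfloor ak/2\rfloor$ and $\hat\lambda_n=\lambda_{\min\{n,L\}}$. This
sequence also satisfies (\ref{mono}), and for large $k$ it is bounded by
$\min\{ak,(k-J)/2\}$. Given a plan, write $n_t=m_t-k$ and
\[
\Psi_t=\hat\lambda_{n_{t-1}}\bigl(\beta_{n_{t-1}}+\delta g_t/a\bigr).
\]
With $n=n_t$, condition (\ref{ic}) gives
$\E_t\Psi_{t+1}\ge\hat\lambda_n\bigl(\beta_n+(g_t+c-x_t)/a\bigr)$. We bound
$\Psi_t-\E_t\Psi_{t+1}$ in each kind of period.
\begin{itemize}
\item On $U$, we have $x_t=1$ and $g_t\ge0$, so the difference is at most
$\hat\lambda_{n-1}\beta_{n-1}-\hat\lambda_n(\beta_n-1)$. This equals $n-J$ if
$n\le L$, and is at most $\lambda_L\le n+C$ if $n>L$.
\item On $F$, the difference is at most $\hat\lambda_n\le(k-J)/2$.
\item On $D$, we have $g_t\ge-b_{n+1}$, so the difference is at most
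\[
(\delta\hat\lambda_{n+1}-\hat\lambda_n)(b_{n+1}+g_t)/a+\hat\lambda_nx_t/a
\le kx_t.
\]
\end{itemize}
The difference has mean zero by stationarity. Take expectations, and add the
identity $(k+J)/2=(k+J)\Pr(U)+\frac12(k+J)\Pr(F)$. The result is
\[
(k+J)/2\le\mathcal{C}+(C+J)\Pr(U,\ n_t>L).
\]
It suffices to consider plans with $\mathcal{C}\le(k+J)/2$. Step 1 gives
$\mathcal{C}\ge k/2+\E[n_t;U]$, so the last probability is at most $J/(2L)$.
This proves the step.

At $k=2\mu-\lceil J\rceil+1$, the quantity $(k+J)/2$ exceeds $\mu$ by a
positive constant. Hence $B(k)>\mu$ when $\mu$ is large. $\square$

\heading{Proof of part (ii) of Proposition \ref{imp}}

\noindent Set $g=0$ throughout the climb. Condition (\ref{ic}) reads
$0\le a-\delta b_n\min\{1,1/\beta_n\}$, which holds. Since
$\Pr(H\ge n)=\pi_n$, the cost (\ref{cycle}) is $(k+J)/2$. This is at most $\mu$
for $k=2\mu-\lceil J\rceil$. $\blacksquare$

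\section{A Forward-Looking Agent}

Now suppose $\delta>c$, so that $c/\delta<a/(1-\delta)$. There are a unique
integer $q\ge0$ and a unique $p\in[0,1)$ such that
\begin{equation}
(1-p)a_q+p\,a_{q+1}=c/\delta. \label{burst}
\end{equation}
In words, the agent is just willing to carry an idle unit of mass today if
tomorrow brings a burst of $q$ or $q+1$ challenges, the longer one with
probability $p$. Define
\begin{gather*}
r=q+p,\qquad \rho=\frac{r}{1+r},\qquad
\sigma=\begin{cases}1&\text{if }p=0\text{ and }\delta<a,\\
\delta/a&\text{otherwise,}\end{cases}\\
\Gamma=(1-\rho)\sigma\theta,\qquad K=1+\frac{p(1-p)}{2r(1+r)},\qquad
\Phi(\mu)=\frac2\rho\Bigl(\mu-\sqrt{\Gamma\mu}\Bigr)-K.
\end{gather*}
A \textit{block} is one up period without a challenge, followed by a burst of
up periods with challenges. The burst has length $q$ with probability $1-p$
and length $q+1$ with probability $p$. The agent learns its length in the
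period after the block begins.

\begin{proposition}\label{main}
Let $\delta>c$. There is a constant $C$ such that:

\noindent(i) $M(\mu)\le2\mu/\rho-1$ for every $\mu$, and
$M(\mu)\le\lfloor\Phi(\mu)+C\mu^{-1/2}\rfloor$ for all large $\mu$.

\noindent(ii) For all large $\mu$, the value
$k=\lfloor\Phi(\mu)-C\mu^{-1/2}\rfloor$ is attained by the following cycle. The
climb consists of independent blocks until its length is at least
\[
N=\sqrt{2\Gamma k/\rho},
\]
followed by an ending of bounded expected length, specified in the proof.
\end{proposition}

The two bounds agree unless $\Phi(\mu)$ is within $C\mu^{-1/2}$ of an integer.
The sequence $\Phi(\mu)$ is equidistributed modulo one. Indeed,
$|\Phi''(\mu)|$ is a constant multiple of $\mu^{-3/2}$, so van der Corput's
second-derivative estimate bounds each Weyl sum over $\mu\le X$ by
$O(X^{3/4})$. Consequently, \textit{outside a set of budgets of density zero,
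$M(\mu)=\lfloor\Phi(\mu)\rfloor$ and the cycle is exactly optimal}. At the
remaining large budgets, it loses at most one unit.

The growth rate $2/\rho$ increases from $2$ to $2/c$ as $\delta$ increases from
$c$ to $1$. When $\delta\ge c/(1-c)$, a burst contains at most one challenge,
$r=c/(\delta a)$, and the rate takes the simple form $2(1-\delta+\delta/c)$.

Both parts follow from an expansion of $B(k)$. Let
\[
\ell=\tfrac12\bigl(\rho k+\rho N+\rho/2+\Gamma\bigr),\qquad
\Theta(y)=\sum_{j\ge0}(y-j)^+ ,
\]
so that $\Theta(r)=\frac12q(q+1)+p(q+1)=\frac12[r(1+r)+p(1-p)]$. We will show
that
\begin{equation}
B(k)=\ell+\tfrac12(1-\rho)^2\Theta(r)+O(k^{-1/2}). \label{expand}
\end{equation}
Equivalently,
\[
2B(k)=\bigl(\sqrt{\rho k}+\sqrt{\Gamma/2}\bigr)^2+\Gamma/2+\rho K+O(k^{-1/2}).
\]
Without the error term, the right-hand side has slope at least $\rho$ in $k$,
and it equals $2\mu$ at $k=\Phi(\mu)+O(\mu^{-1/2})$. Thus the lower bound in
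(\ref{expand}) gives the second claim of part (i). A cycle whose cost meets the
upper bound gives part (ii).

\heading{Proof of part (i) of Proposition \ref{main}}

\step{1}{Measuring the marginal value in challenges}
For $g<a/(1-\delta)$, define
\[
\chi(g)=\max_{j=0,1,\dots}\bigl\{j+\sigma\delta^{-j}(g-a_j)\bigr\}.
\]
This function is finite, increasing and convex. Since
$\delta/a\le\sigma\le1/a$, the $j$-th line supports the convex polygonal curve
through the points $(a_i,i)$ at the vertex $(a_j,j)$. Hence $\chi(a_j)=j$, and
$\chi(g)=\sigma g$ for $g\le0$. If $\sigma=\delta/a$, then $\chi$ is linear
between consecutive points $a_j$. Otherwise $p=0$. In both cases,
(\ref{burst}) gives
\[
r=\chi(c/\delta)\ge\sigma c/\delta.
\]

Because $a_j=a+\delta a_{j-1}$, we have
$\chi(a+\delta w)=\max\{\sigma(a+\delta w),1+\chi(w)\}$. If
$w\ge-\min\{\theta,a/\delta\}$, then
$a-(1-\delta)w\le\min\{1,a/\delta\}\le1/\sigma$, and so
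$\sigma(a+\delta w)\le1+\sigma w\le1+\chi(w)$. Therefore
\begin{equation}
\chi(a+\delta w)=1+\chi(w)\quad\text{for }
-\min\{\theta,a/\delta\}\le w<a/(1-\delta). \label{shift}
\end{equation}

\step{2}{Two inequalities for $G_t=\chi(g_t)$}
Fix a plan. We claim that
\begin{align}
(1+r)x_t&\ge G_t-\E_tG_{t+1}+r&&\text{on }U\cup F, \label{up}\\
(1+r)x_t&\ge G_t-\E_tG_{t+1}+\frac\sigma\delta\bigl(c+(1-\delta)g_t\bigr)
&&\text{on }D. \label{down}
\end{align}
Let $w=\E_tg_{t+1}\ge-\theta$. By Jensen's inequality,
$\E_tG_{t+1}\ge\chi(w)$.

Consider $U\cup F$, where $g_t\ge0$. If $x_t=1$, then
$0\le g_t\le a+\delta w$, and (\ref{shift}) gives $\chi(w)\ge G_t-1$. If
$x_t=0$, then $w\ge g_t+c/\delta$. A convex function that vanishes at zero is
superadditive on non-negative arguments, so $\chi(w)\ge G_t+r$. This proves
(\ref{up}).

On $D$ we have $G_t=\sigma g_t$. Since $\chi(w)\ge\sigma w$, it suffices to
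show that
\[
\sigma\bigl((g_t+c)/\delta-w\bigr)\le(1+r)x_t.
\]
By (\ref{ic}), the left-hand side is at most $\sigma x_t/\delta$. This settles
the case $x_t=0$. It also settles the case $\sigma=\delta/a$, where
$\sigma/\delta=1+\sigma c/\delta\le1+r$. In the remaining case, $x_t=1$,
$\sigma=1$ and $\theta<1$. The left-hand side is then at most
$c/\delta+\theta\le r+1$.

\step{3}{The bound for every budget}
By stationarity and (\ref{sign}),
\[
\E[m_t(G_t-G_{t+1})]=\E[(m_t-m_{t-1})G_t]=\E G_t^+-\sigma\E[g_t;D].
\]
Multiplying (\ref{up}) and (\ref{down}) by $m_t$ and taking expectations gives
\begin{equation}
(1+r)\,\mathcal{C}\ge\E G_t^++r\,\E[m_t;U\cup F]+\sigma\,\E[Z_t;D],
\label{master}
\end{equation}
where $Z_t=m_t\bigl(c+(1-\delta)g_t\bigr)/\delta-g_t$. On $D$ we have
$-\theta\le g_t\le0$, so $Z_t\ge0$. By (\ref{cross}), $B(k)\ge\rho(k+1)/2$,
which proves that $M(\mu)\le2\mu/\rho-1$.

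\step{4}{The cost of a descent}
Let $k\ge\delta/(1-\delta)$, so that $Z_t$ is non-decreasing in $g_t$. Write
$\tau=\tau_t$. On $D$, (\ref{gmin}) and $m_t\ge k+\tau-1$ give
\[
Z_t\ge\E_t\bigl[m_tc\,\delta^{\tau-1}+b_\tau\bigr]
\ge\E_t\bigl[(k+\tau)b_\tau-(k+\tau-1)b_{\tau-1}\bigr].
\]
Also, $\E[m_t;U]\ge\E[k+\tau;D]$ by (\ref{cross}).

Call a maximal run of down periods a \textit{descent}. Let $\nu_h$ be the
probability that a descent of length $h$ starts at a given date, so that
$\Pr(F)+2\sum_hh\nu_h=1$. Along such a descent, $\tau$ takes each of the values
$h,\dots,1$ once. Summing over these values in (\ref{master}) yields
\[
\mathcal{C}\ge(1-\rho)\E G_t^++\rho k\Pr(F)+\sum_h\nu_h\Lambda(h),
\]
where
\[
\Lambda(h)=\rho\bigl(kh+\tfrac12h(h+1)\bigr)+\Gamma(k+h)(1-\delta^h).
\]
Completing the square, with $\rho N^2/2=\Gamma k$, gives
\begin{equation}
\Lambda(h)=2h\ell+R(h),\qquad
R(h)=\frac\rho2(h-N)^2-\Gamma(k+h)\delta^h. \label{square}
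\end{equation}
Hence
\begin{equation}
\mathcal{C}\ge\ell+(1-\rho)\E G_t^++(\rho k-\ell)\Pr(F)+\sum_h\nu_hR(h).
\label{lower}
\end{equation}
For $1\le h\le k^{1/4}$, we have $R(h)\ge\Gamma k(1-\delta-o(1))$. For
$h>k^{1/4}$, the negative term in $R(h)$ is $O(1/k)$, uniformly in $h$.
Finally, $\rho k>\ell$ for large $k$. It follows that
\[
\mathcal{C}\ge\ell+(1-\rho)\E G_t^+-O(1/k).
\]

\step{5}{The constant term}
The function $\Theta$ is convex and non-decreasing, it vanishes for $y\le0$,
and $\Theta(y)-\Theta(y-1)=y^+$. By (\ref{up}) and Jensen's inequality,
\[
\E_t\Theta(G_{t+1})\ge\Theta(G_t)-G_t^+
+\Theta(r)\,\one\{t\text{ is not down and }x_t=0\}.
\]
Here we used superadditivity when $x_t=0$; on $D$ the right-hand side is zero.
Taking expectations gives $\E G_t^+\ge\Theta(r)(\frac12-\E x_t)$.

It suffices to consider plans with $\mathcal{C}\le\ell+\Theta(r)$. For these,
$\E x_t\le\mathcal{C}/k\le\rho/2+O(k^{-1/2})$. Thus
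$\E G_t^+\ge\frac12(1-\rho)\Theta(r)-O(k^{-1/2})$, and Step 4 gives the lower
bound in (\ref{expand}). $\square$

\heading{Proof of part (ii) of Proposition \ref{main}}

\step{1}{The cycle}
In a block, set $g=0$ in the first period. Set $g=a_j$ when $j$ challenges
remain, including the current one. Then (\ref{ic}) holds with equality,
provided $g$ has conditional mean zero in the period after the block. Once a
block ends in period $N$ or later, use one of three endings. Note that
$\delta>a$ if and only if $\delta\theta>a$.

\smallskip\noindent\textit{Ending 1: $\delta>a$.} Challenge the agent in every
period, with $g=0$. After period $n$, start the break with probability
$a/(\delta b_n)$. This is less than one for large $k$.

\smallskip\noindent\textit{Ending 2: $\delta\le a$ and $p>0$.} Continue with
modified blocks. Let $n$ be the period in which the long burst of the current
block would end, and put
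\[
u=1-(1-p)\delta b_n/a\in[p,1].
\]
Choose the long burst with probability $p/u$. Within it, set
$g=(1-u)a_{j-1}+ua_j$ when $j$ challenges remain. After it, start the break
with probability $1-p$, and otherwise start another modified block. Short
bursts are unchanged and are followed by another modified block.

\smallskip\noindent\textit{Ending 3: $\delta\le a$ and $p=0$.} Here $q\ge1$ and
$\sigma=1$. Suppose the last block ended in period $n$. With probability
\[
v=\frac{b_n}{b_n+a-\delta b_{n+1}},
\]
add one challenge, with $g=a-\delta b_{n+1}>0$, and then start the break.
Otherwise, start the break at once.

\smallskip
In each case $g\ge0$ during the climb, and substitution shows that (\ref{ic})
holds with equality. The break starts with probability at least
$a/(\delta\theta)$ per period in Ending 1, and at least $p(1-p)$ per block in
Ending 2. Hence in all cases $H\ge N$ and $\E(H-N)^2=O(1)$.

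\step{2}{Inequality (\ref{up}) is tight during the climb}
In an ordinary block, $G$ starts at zero, jumps to the burst length, whose mean
is $r$, and then falls by one after each challenge. In Ending 1, $G=0$ and its
next value has mean $-\sigma a/\delta=-1$. In Ending 2, the first jump has mean
$q+(p/u)u=r$. The last challenge of a long burst has $G=u$, and the next value
has mean $-(1-p)\sigma b_n=u-1$.

In Ending 3, the extra challenge has $G=1-b_{n+1}$ by (\ref{shift}), so
equality holds in that period too. In the last period of the preceding block,
$G=1$ and the next value has mean $v(1-b_{n+1})-(1-v)b_n$. This is
$O(\delta^N)$, because $v$, $b_n$ and $b_{n+1}$ all equal
$\theta+O(\delta^N)$. Thus (\ref{up}) is an equality throughout the climb,
apart from at most one error of size $O(\delta^N)$.

\step{3}{The cost}
We have $G_1=0$ and $G_{H+1}=-\sigma b_H$, so
\[
\sum_{n=1}^H(k+n)(G_n-G_{n+1})=\sum_{n=1}^HG_n+\sigma(k+H)b_H.
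\]
The event $\{n\le H\}$ is known in period $n$. Step 2 therefore gives
\begin{equation}
\E\sum_{n=1}^H(k+n)x_n=\E\Lambda(H)+(1-\rho)\,\E\sum_{n=1}^HG_n+O(k\delta^N),
\label{cost}
\end{equation}
where the error term is present only for Ending 3.

By (\ref{square}), $\E\Lambda(H)\le2\ell\,\E H+O(1)$. An ordinary block has
mean length $1+r$, and the sum of $G$ over it has mean $\Theta(r)$. The ending
has bounded expected length, and $G$ is bounded. By Wald's identity,
\[
\E\sum_{n=1}^HG_n=(1-\rho)\Theta(r)\,\E H+O(1).
\]
Dividing (\ref{cost}) by $2\E H\ge2N$ gives the upper bound in
(\ref{expand}). $\blacksquare$

\section{Discussion}

We now ask whether long cycles can be avoided, and how our results fit with
the patient limit in ES.

\subsection{The Need for Long Cycles}

Under the programs of ES, mass moves between two adjacent levels. For
$\delta>c$ and a large budget, no optimal program has this property.

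\begin{proposition}\label{long}
Fix $\delta>c$ and $\eta\in(0,1)$. Consider any strategy that sustains
$k=M(\mu)$ with average intensity at most $\mu+1$. The long-run fraction of
periods that belong to descents of length between $(1-\eta)N$ and $(1+\eta)N$
is $\frac12-O(\mu^{-1/2})$, where the constant may depend on $\eta$.
\end{proposition}

\heading{Proof of Proposition \ref{long}}

\noindent Take the plan given by Lemma \ref{lem}(i). By (\ref{expand}),
$\mathcal{C}\le\mu+1<B(k+1)+1=\ell+O(1)$. Hence (\ref{lower}) gives
\[
(\rho k-\ell)\Pr(F)+\sum_h\nu_hR(h)\le O(1).
\]
By (\ref{square}) and the estimates after (\ref{lower}), $R(h)\ge-O(1/k)$ for
all $h$, and $R(h)$ is at least a positive constant times $h\sqrt k$ when
$|h-N|>\eta N$. So flat periods have frequency $O(1/k)$, and periods in
descents outside the stated range have frequency $O(k^{-1/2})$. The claim
follows from $\Pr(D)=(1-\Pr(F))/2$ and $k\ge\mu$. $\blacksquare$

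\subsection{The Patient Limit}

ES let $\delta\to1$ at a fixed budget and obtain the rate $1/c$. Letting the
budget grow first gives $2/c$. The next result shows that the product
$(1-\delta)\mu$ separates the two cases. Its first part gives an explicit range
of discount factors for the upper bound of ES.

\begin{proposition}\label{limit}
Fix $c$. Then:

\noindent(i) If $\mu/c$ is an integer and $(1-\delta)(\mu/c+1)<2$, then
$M(\mu)\le\mu/c-1$.

\noindent(ii) If $\delta\to1$ and $(1-\delta)\mu\to\infty$, then
$M(\mu)/\mu\to2/c$.
\end{proposition}

The argument of ES relies on the agent's option to run his mass down to zero.
This takes about $k$ periods, so the option loses its force when $k$ is much
larger than his horizon $1/(1-\delta)$.

\heading{Proof of part (i) of Proposition \ref{limit}}

\noindent Let $k=\mu/c$ and $\eta=\min\{1,2-(1-\delta)(k+1)\}>0$. Multiplying
(\ref{ic}) by $m_t$ and taking expectations gives
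\[
\mathcal{C}\ge c\,\E m_t+\E[(m_t-\delta m_{t-1})g_t].
\]
The last integrand is non-negative on $U\cup F$. In a down period with
$m_{t-1}=k+n$, we have $-b_n\le g_t\le0$ and
$m_t-\delta m_{t-1}\le1-\eta+(1-\delta)(n-1)$. Since $b_n\le cn$ and
$(1-\delta)b_n\le c$, the integrand is at least $-c(2n-1)+\eta c$. By
(\ref{cross}), $\E m_t\ge k+\E[2n-1;D]$. Therefore
\[
\mathcal{C}\ge ck+\eta c\Pr(D).
\]

A flat period without a challenge has $\E_tg_{t+1}\ge c/\delta$. By
(\ref{sign}) and (\ref{gmax}), it is followed by an up period with probability
at least $c(1-\delta)/(a\delta)$. Hence $\Pr(x_t=0)\le C\Pr(D)$ for a constant
$C$, and $\mathcal{C}\ge k(1-C\Pr(D))$. The larger of our two bounds exceeds
$ck$ by an amount that is bounded away from zero over all plans. Thus
$B(k)>\mu$. $\square$

\heading{Proof of part (ii) of Proposition \ref{limit}}

\noindent In this proof, constants depend only on $c$. As $\delta\to1$,
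(\ref{burst}) gives $r\to c/a$ and $\rho\to c$. The bound
$M(\mu)\le2\mu/\rho-1$ then yields $\limsup M(\mu)/\mu\le2/c$.

For the converse, let $k/\theta\to\infty$ and use the cycle with Ending 1. Now
$\Gamma$ is of order $\theta$ and $N$ is of order $\sqrt{\theta k}$, so
$\theta=o(N)$ and $N=o(k)$. In particular $b_N\to\infty$, so the ending is well
defined. Moreover, $\E(H-N)^2=O(\theta^2)$, and $G_n\le r+1$ during the climb.
By (\ref{square}) and (\ref{cost}),
\[
B(k)\le\ell+O(\theta^2/N)+O(1)=(c/2+o(1))k.
\]
Hence, for every fixed $\eta\in(0,1)$, the floor
$k=\lfloor(2-\eta)\mu/c\rfloor$ is eventually affordable. $\blacksquare$

\section{Conclusion}

For every discount factor and all large budgets, we have determined the
trainer's value to within one unit, and for almost all budgets we have
determined it exactly. Once the discount factor exceeds the maintenance cost,
the trainer combines short random bursts with long breaks. The bursts exploit
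the agent's foresight, and the breaks exploit his sluggishness.

We have not obtained a closed form at every budget, except when
$\delta\le\min\{c,(1-c)/c\}$. Elsewhere, our results for small budgets are the
reduction in Lemma \ref{lem} and the bounds stated above. For $\delta>c$, two
candidate values remain at a set of large budgets of density zero. The shape of
the transition from $\mu/c$ to $2\mu/c$, when $(1-\delta)\mu$ is held fixed, is
also still open.

\section*{References}

\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Ball, I. and J. Knoepfle (2023), ``Should the Timing of Inspections be
Predictable?'', arXiv:2304.01385.
\item Eeckhout, J., N. Persico and P. Todd (2010), ``A Theory of Optimal Random
Crackdowns'', \textit{American Economic Review} 100, 1104--1135.
\item Eliaz, K. and R. Spiegler (2021), ``Anabolic Persuasion'',
arXiv:2105.08786.
\item Eliaz, K. and R. Spiegler (2023), ``Capability Building in Sluggish
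Organizations'', \textit{Management Science} 69, 1703--1713.
\item Harris, F. W. (1913), ``How Many Parts to Make at Once'',
\textit{Factory, The Magazine of Management} 10, 135--136, 152.
\item Kydland, F. and E. Prescott (1980), ``Dynamic Optimal Taxation, Rational
Expectations and Optimal Control'', \textit{Journal of Economic Dynamics and
Control} 2, 79--91.
\item Puterman, M. (1994), \textit{Markov Decision Processes}, Wiley.
\item Varas, F., I. Marinovic and A. Skrzypacz (2020), ``Random Inspections and
Periodic Reviews: Optimal Dynamic Monitoring'', \textit{Review of Economic
Studies} 87, 2893--2937.
\end{list}

\end{document}
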